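# Exact statistics of landscape exploration and the density of two-level systems in model glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations estimate the density of tunneling two-level systems (TLS) by counting pairs of energy minima visited during a thermal run. The result drifts with the run time $t$ and exceeds experimental values. We solve this counting problem for independent tunneling defects. The number of visited minima grows as $t^{\beta+o(1)}$. For a flat distribution of asymmetries, $\beta^2+(1-g/g_c)^2=1$ when the dimensionless defect density $g$ is below $g_c=6/\pi^2$, and $\beta=1$ otherwise. A sublinear exponent therefore measures the TLS density. In the standard tunneling model, the mean numbers of recorded double wells and TLS have the same order as the mean number of minima, so pair counting overestimates the density by a power of $t$. We also derive an estimator that is exact at all times. Applied to published data for a metallic glass, and conditional on the model, the theory lowers the density near the glass transition by a factor of roughly 6 to 50.

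## I. Introduction

The thermal anomalies of glasses near 1 K are usually explained by localized defects that tunnel between two configurations [1]. Their density $n_0$, per atom and per unit energy, sets the linear term of the specific heat. Early simulations looked for these defects around individual minima of small samples [2]. The swap Monte Carlo algorithm later gave access to stable glasses, whose inherent structures (IS) were sampled by thermal exploration [3].

Mocanu *et al.* [4] applied this approach to a ternary Lennard-Jones glass. They found that TLS are depleted as the fictive temperature $T_f$ decreases, and they left three issues open. The number of IS grows as $t^\beta$, with an unexplained exponent between 0.4 and 0.8. The ratio of double wells (DW) to IS stays of order one, although they expected $N_{DW}\approx\log N_{IS}$ for independent defects. Finally, their $n_0$ depends on $t$ and lies about an order of magnitude above experiment. Ciarella *et al.* [5] then screened all pairs of IS in a soft-sphere glass and obtained still larger densities.

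It is known that one defect can connect several pairs of IS. Blaber, Rottler and co-workers discussed the resulting network of minima [6]. Cang and Wang [7] recently merged such duplicates numerically and obtained a sound attenuation of the experimental order. To our knowledge, the growth laws of the counts and their relation to $n_0$ have not been derived.

Here we derive them. All three observations of Ref. [4] arise without any interaction between defects, and the number of visited minima can be converted into a TLS density. The theorems concern the model of Sec. II. Their application to a particle system is conditional on that model, and no new simulation is reported.

Section II defines the model and the counts. Section III gives the growth laws, Sec. IV extracts the density, and Sec. V concludes. The two longer proofs are in the appendices.

## II. Analytical methods

### A. General strategy

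A glass of $N$ atoms is followed for a time $t$ at an exploration temperature $T$, with $k_B=1$. Four numbers are recorded:

1. $n_{IS}$, the number of distinct IS visited.
2. $n_{DW}$, the number of pairs of IS between which a transition is seen in both directions.
3. $n_{TLS}$, the number of those pairs whose quantum splitting is below a fixed $E\le T$, as in Ref. [4].
4. $n^{\rm all}_{TLS}$, the number of pairs of visited IS that form a TLS, whether or not a transition was seen, as in Ref. [5].

We write $\langle\cdot\rangle$ for the thermal average in one glass and $\mathbb E$ for the average that also includes the glasses. The pair estimate of the density is $n_0^{\rm pair}=\mathbb E n_{TLS}/(NE)$. We control all four counts through the probability of returning to an IS, which factorizes over defects.

### B. Tunneling defect model

Time is measured in units of the shortest relaxation time $\tau_0$, and $L=\ln t$. Defect $i$ has asymmetry $\Delta_i=Ta_i\ge0$ and relaxation rate $k_i=e^{-u_i}$, so that $Tu_i\ge 0$ is its activation barrier. Its upper well has Boltzmann probability $p=1/(1+e^{a})$.

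At the rings of a Poisson clock of rate $k_i$, the defect is redrawn from its Boltzmann distribution. Every two-state Markov process can be written in this way. The defects are independent and start in equilibrium. An IS is a choice of well for each defect.

The points $(a_i,u_i)$ form a Poisson process of intensity

$$g(u)\,h(a)\,da\,du. \tag{1}$$

Here $g$ is bounded and nonincreasing, $0\le h\le1$, and $h(a)\to1$ as $a\to0$. The *flat model*, with $h=1$ and constant $g$, is the standard tunneling model [1]. In that case $g/(NT^2)$ is the number of defects per atom, per unit asymmetry and per unit barrier.

The splitting is $\sqrt{\Delta^2+\Delta_0^2}$, where the tunneling amplitude $\Delta_0$ vanishes at large barriers. We use only two consequences. Every TLS has $a<E/T$. Conversely, every defect with $a<E/2T$ and $u$ above some constant $u_E$ is a TLS.

The physical density counts once each nearly symmetric defect that has relaxed by time $t$:

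$$n_0(t)=\frac1{NT}\int_0^\infty g(u)\,(1-e^{-kt})\,du . \tag{2}$$

In the flat model $NTn_0(t)=g\Lambda(t)$, where

$$\Lambda(t)=\int_0^t\frac{1-e^{-s}}s\,ds,\qquad 0\le\Lambda(t)-\ln t-\gamma\le \frac{e^{-t}}t ,$$

and $\gamma$ is Euler's constant. Removing the low-barrier defects with $\Delta_0>E$ would lower Eq. (2) by a bounded amount.

The mean flip rate of the whole sample is at most $g(0)$, so finitely many defects move before time $t$. We can therefore argue with finitely many defects and then remove the truncation by monotone or dominated convergence.

### C. Return probabilities

In the IS $x$, let $r_i\in\{p_i,1-p_i\}$ be the Boltzmann probability of the well occupied by defect $i$. The weight of $x$ is $\pi(x)=\prod_i r_i$. Its return probability and Green function are

$$P_s(x)=\prod_i\left[r_i+(1-r_i)e^{-k_is}\right],\qquad G_t(x)=\int_0^tP_s(x)\,ds. \tag{3}$$

We first use a standard first-visit argument. The mean time spent in $x$ during $[0,t]$ is $t\pi(x)$, and it is at most $G_t(x)$ times the probability of a visit. A visit before $t$ also yields a mean time of at least $G_t(x)$ in $x$ before $2t$. Hence

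$$\frac{t\,\pi(x)}{G_t(x)}\le{\rm Prob}(x\text{ is visited by time }t)\le\frac{2t\,\pi(x)}{G_t(x)} . \tag{4}$$

Summing over $x$ gives $\langle t/G_t\rangle\le\langle n_{IS}\rangle\le2\langle t/G_t\rangle$.

Next define

$$Y(v)=-\sum_{u_i\le v}\ln r_i,\qquad I=\int_0^Le^{v-Y(v)}dv .$$

For every IS and every $t\ge1$,

$$G_t\le 1+I. \tag{5}$$

To prove this, mark each defect independently with probability $1-r_i$. Let $k_*$ be the largest marked rate, with $k_*=0$ if none is marked. By Eq. (3), $P_s$ is the mean of $\exp(-s\sum_{\rm marked}k_i)$, which is at most $e^{-sk_*}$. So $G_t$ is at most the mean of $\min(t,1/k_*)$. That mean equals

$$\int_0^t{\rm Prob}(k_*<1/s)\,ds=1+\int_1^te^{-Y(\ln s)}ds=1+I .$$

## III. Visited states in the potential energy landscape

### A. Number of minima in a typical glass

Set

$$z_q(a)=p^q+(1-p)^q,\qquad \varphi(q)=\int_0^\infty h(a)\ln z_q(a)\,da .$$

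Let $\bar g=L^{-1}\int_0^Lg(u)\,du$, so that $NTn_0(t)=\bar gL+O(1)$.

**Theorem 1.** *Let $t\to\infty$ at fixed $h$ and $\bar g>0$. The nonincreasing profile $g(u)$ may depend on $t$, provided it stays uniformly bounded. Then*

$$\frac{\ln n_{IS}}{\ln t}\longrightarrow\beta=\inf_{0<q\le1}\left[q+\bar g\,\varphi(q)\right] \tag{6}$$

*in mean, and hence in probability, over glasses and trajectories.*

The proof is in Appendix A. The theorem covers the average of $\ln n_{IS}$, which is the quantity plotted in Ref. [4]. It also shows that the shape of the barrier distribution drops out.

For $h=1$ we have $\ln z_q=\ln(1+e^{-qa})-q\ln(1+e^{-a})$, so $\varphi(q)=\frac{\pi^2}{12}(q^{-1}-q)$. Minimizing gives a quarter circle:

$$\beta=\begin{cases}\sqrt{1-(1-\bar g/g_c)^2},&\bar g\le g_c,\\[2pt] 1,&\bar g\ge g_c,\end{cases}\qquad g_c=\frac6{\pi^2}. \tag{7}$$

The threshold has a simple interpretation. The entropy of the equilibrated defects grows by $-\bar g\varphi'(1)=\bar g/g_c$ per unit of $\ln t$. Above $g_c$, typical configurations become available faster than the trajectory can visit them. Below $g_c$, the count is dominated by rare excited configurations, and $\beta$ exceeds $\bar g/g_c$. Since $\bar g\propto N$, sublinear growth is a property of small samples.

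For $\bar g<g_c$, Eq. (7) can be inverted:

$$NT\,n_0(t)=\frac{6}{\pi^2}\left[L-\sqrt{L^2-(\ln n_{IS})^2}\right]+o(L). \tag{8}$$

The density thus follows from a count of minima, without reaction paths or a search for rare small splittings.

We will also use asymmetries that are flat up to a cutoff $W=T$ and absent beyond it. Then $\varphi(0)=\ln2$ and $-\varphi'(0)=\int_0^1\ln[2\cosh(a/2)]\,da\simeq0.734$. Since $\varphi$ is convex, the infimum in Eq. (6) lies at $q=0$ when $\bar g\le1.36$. In that range

$$NT\,n_0(t)=\log_2n_{IS}+o(L). \tag{9}$$

### B. Number of recorded double-well potentials

We now take the flat model. Let $\psi$ be the digamma function. For $g<g_c$, let $q_*\in(0,1)$ solve $g\psi'(q_*)=1$, and set

$$\beta_m=q_*+g\left[\psi(1)-\psi(q_*)\right]\in(0,1). \tag{10}$$

The notation $X\asymp X'$ means that $X/X'$ stays between two positive constants at large $t$. The constants may depend on the model parameters and on $E$.

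**Theorem 2.** *In the flat model,*

$$\mathbb En_{IS}\asymp\mathbb En_{DW}\asymp\mathbb En_{TLS}\asymp\Omega(t)=\begin{cases}t^{\beta_m}(\ln t)^{-3/2},&g<g_c,\\ t\,(\ln t)^{-1/2},&g=g_c,\\ t,&g>g_c.\end{cases} \tag{11}$$

*For $g<g_c$ one also has $\mathbb En^{\rm all}_{TLS}\asymp\Omega(t)\ln t$.*

The proof is in Appendix B. The theorem has four consequences.

First, the ratios of DW to IS and of TLS to DW neither vanish nor diverge with time, as observed in Ref. [4]. The logarithmic relation proposed there counts defects, whereas the protocol counts pairs. Growth of $N_{DW}$ faster than $\log N_{IS}$ is therefore not evidence of interactions.

Second, longer runs make the pair estimate worse. For $g<g_c$,

$$\frac{n_0^{\rm pair}}{n_0(t)}\asymp\frac{t^{\beta_m}}{(\ln t)^{5/2}}\longrightarrow\infty . \tag{12}$$

The exponent $\beta_m$ increases with $g$, so pair counting also exaggerates the depletion of TLS in stable glasses.

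Third, screening all pairs adds another factor $\ln t$. At long times, most TLS pairs have no recorded transition, which agrees with Ref. [5].

Fourth, the mean and typical exponents are close. At small $g$ they are $\beta_m\simeq2\sqrt g$ and $\beta\simeq\pi\sqrt{g/3}\simeq1.81\sqrt g$. This is consistent with the similar behavior of the two averages reported in Ref. [4].

## IV. Density of two-level systems

### A. An estimator that is exact at finite time

Let $C(s)=\mathbb EP_s$ be the probability that two minimizations separated by a time $s$ give the same IS. One defect contributes a thermally averaged factor $1-2p(1-p)(1-e^{-ks})$. The exponential formula for Poisson processes [8] then gives, for all $s$,

$$n_0(s)=-\frac{\ln C(s)}{\theta NT},\qquad\theta=\int_0^\infty2p(1-p)\,h(a)\,da. \tag{13}$$

Here $\theta=1$ for flat asymmetries and $\theta=\tanh(W/2T)$ for a cutoff $W$. The identity holds for any barrier distribution.

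The function $C(s)$ can be measured from stored IS time series. Each of $N_g$ independent glasses supplies a number in $[0,1]$ with mean $C$. The relative standard error on $C$ is therefore at most $(N_gC)^{-1/2}$.

Equation (13) also bounds $n_0$ in terms of quantities that have already been published.

**Theorem 3.** *Suppose that $M$ minimizations, spaced by $t/M$, find on average $\bar n$ distinct IS, with $t\ge1$. Put $n_*=(1/\bar n-1/M)^{-1}$. If $b_0\in(0,1)$ satisfies $(1-b_0)(e^\gamma t)^{b_0}>n_*$, then*

$$\theta NT\,n_0(t)\le\frac{\Lambda(t)}{L+\gamma}\,\ln\frac{n_*}{1-b_0}. \tag{14}$$

*Proof.* The discrete-time version of the lower bound in Eq. (4), followed by Jensen's inequality, gives $\bar n\ge M/\sum_{j=0}^{M-1}C(jt/M)$. Since $C$ decreases, $1/n_*\le t^{-1}\int_0^tC(s)\,ds$.

For $s\le t$, both $g(u)$ and $(1-e^{-ks})/(1-e^{-kt})$ are nonincreasing in $u$. Chebyshev's integral inequality with weight $(1-e^{-kt})\,du$ gives $n_0(s)\ge n_0(t)\Lambda(s)/\Lambda(t)$.

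Put $b=\theta NTn_0(t)/\Lambda(t)$. For every $b'\in[0,b]$ with $b'<1$, Eq. (13) now gives $C(s)\le e^{-b'\Lambda(s)}\le(e^\gamma s)^{-b'}$. Integrating,

$$n_*\ge(1-b')(e^\gamma t)^{b'}.$$

The hypothesis therefore forces $b<b_0$. Taking $b'=b$ gives $b(L+\gamma)\le\ln[n_*/(1-b_0)]$, which is Eq. (14). ∎

### B. Depletion with glass stability

We use the longest run at each $T_f$ in Table I of Ref. [4], where $N=1200$, $T=0.4$ and $E=0.0012$. That table gives run lengths without a unit. We read them as molecular dynamics steps of $2.5\times10^{-3}\tau_{LJ}$, the shorter of the two possible readings. We take $\tau_0=\tau_{LJ}$, which Ref. [4] identifies as roughly the time needed to leave an IS. Sample means stand in for expectations, and the logarithm of the mean count stands in for $\ln n_{IS}$.

| $T_f$ | $t$ | IS per glass | $n_0^{\rm pair}$ | Eq. (9), $W=T$ | Eq. (8), $W=\infty$ |
|---|---|---|---|---|---|
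| 0.488 | 7750 | 115 | 0.085 | 0.014 | 0.0017 |
| 0.509 | 4500 | 233 | 0.19 | 0.016 | 0.0025 |
| 0.558 | 1700 | 364 | 0.22 | 0.018 | 0.0037 |
| 0.617 | 4400 | 2265 | 1.7 | 0.023 | 0.0065 |

*Table I. TLS density per atom and per unit of Lennard-Jones energy. The last two columns are leading-order estimates. The choice $W=T$ is close to the width $EN_{DW}/N_{TLS}\simeq0.36$ suggested by the data.*

Theorem 3 involves no asymptotic approximation. For the two most stable glasses $M=10^5$, and its hypothesis holds with $b_0=0.6$ ($122>115.2$) and $b_0=0.8$ ($265>233.3$). It gives

$$\theta n_0\le0.012\quad(T_f=0.488),\qquad\theta n_0\le0.015\quad(T_f=0.509). \tag{15}$$

These bounds remain valid for any larger value of $t/\tau_0$. For flat asymmetries they lie 7 and 12 times below the pair counts. For $W=T$ they still lie 3 and 5 times below. With these asymmetry distributions, independent defects at the reported density would have produced many more minima than were found.

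At $T_f=0.488$, the estimates of Table I are 6 to 50 times below the pair count. In the NiP units of Ref. [4], at number density 1.35, they span $1.7\times10^{46}$ to $1.4\times10^{47}\ {\rm J^{-1}m^{-3}}$. The experimental value quoted in Ref. [3] is about $10^{46}\ {\rm J^{-1}m^{-3}}$. The correction is thus of the size of the discrepancy. The depletion with stability survives, but at fixed $W$ it falls from a factor of 20 to a factor of about 2 to 4.

These estimates are rough, because $L$ is only about 9. Adding $\frac32\ln L$ to $\ln n_{IS}$, as Eq. (11) suggests, raises the first entry of the last column almost fourfold.

The soft-sphere glass at $T_f=0.07$ offers a partial check. Cang and Wang [7] found four distinct TLS in 94 samples of 1500 particles, which corresponds to $n_0\approx0.02$. The pair counts, from different runs, are 0.4 [3] and 4.5 [5]. This is the ordering predicted by Theorem 2. On the other hand, inserting the measured $\beta=0.28$ [4] into Eq. (7) gives only $n_0\approx0.003$ at $t=10^3$. The fully flat estimate is therefore best read as the lower end of the range.

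## V. Conclusions

For independent tunneling defects, we have determined the growth exponent of the number of minima. In the standard tunneling model we have also found the order of the pair counts, including logarithmic factors. The sublinear growth, the stable ratio of double wells to minima and the excess of TLS have a common origin: a small set of defects is seen in many combinations. Equations (8), (13) and (14) recover or bound the density of distinct defects from the same trajectories.

The main limitation is independence. Strong interactions between nearby transitions have been found in amorphous silicon and titania [6], and the theorems do not cover them. The theory also takes the defect distribution as input and does not predict its dependence on $T_f$. A direct test would be to evaluate Eq. (13) on existing trajectories and compare it with a count in which duplicates are merged.

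## Appendix A: Proof of Theorem 1

### 1. Upper bound

Since $P_s$ decreases, $G_t\ge P_1$ and $G_t\ge tP_t$. Hence $t/G_t\le t^qP_1^{-q}P_t^{q-1}$ for $0<q\le1$. The thermal average of $P_1^{-q}P_t^{q-1}$ is a product over defects of factors

$$D=\sum_{r\in\{p,1-p\}}r\,f_1^{-q}f_t^{q-1},\qquad f_s=r+(1-r)e^{-ks}\ge\max\{r,\,e^{-(1-r)ks}\}.$$

Using $e^y\le1+2y$ on $[0,1]$ and $z_q\ge1$, we obtain

$$\ln D\le\begin{cases}\ln z_q+2k\sum_r r^q(1-r),&u\le L,\\[2pt] 2kt\sum_r r(1-r),&u>L.\end{cases}$$

The two wells together cover $r\in(0,1)$, with $|da|=dr/[r(1-r)]$. Thus $\int_0^\infty\sum_r r^q(1-r)\,da=1/q$. Jensen's inequality, Eq. (4) and integration against Eq. (1) give

$$\mathbb E\ln n_{IS}\le L\left[q+\bar g\varphi(q)\right]+\ln2+2g(0)(1+1/q). \tag{A1}$$

### 2. Lower bound

We use a truncated second moment, as is usual for generalized random energy models [9], followed by a concentration inequality.

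*Truncation.* Keep only the $K$ defects with $a\le A$ and $u\le L$. This can only lower $n_{IS}$. Let $\varphi_A$ be $\varphi$ with the integral restricted to $a\le A$. Let $q\in[0,1]$ minimize $q+\bar g\varphi_A(q)$, and call the minimum $\beta_A$. These functions are continuous on a compact interval and increase with $A$, so $\beta_A\to\beta$ as $A\to\infty$.

Define

$$\mu=-\bar g\varphi_A'(q),\qquad\kappa=(1-q)\mu-\bar g\varphi_A(q).$$

Minimality gives $\mu=1$ if $0<q<1$, $\mu\le1$ if $q=0$, and $\mu\ge1$ if $q=1$. In every case

$$1-\kappa-(1-\mu)_+=\beta_A. \tag{A2}$$

If $q>0$, this reads $\kappa=1-\beta_A\in[0,1]$.

*The relevant minima.* Let $w(v)=\bar g^{-1}\int_0^vg$. Since $g$ is nonincreasing, $w(v)\ge v$ on $[0,L]$, and $w(L)=L$. In the coordinate $w$, the retained defects form a homogeneous Poisson process.

Fix $0<\delta<1$ and let

$$S=\{x:\ |Y(v)-\mu w(v)|\le\delta L\ \text{ for all }v\le L\}.$$

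Let $\pi_q$ be the product measure in which a well has probability $r^q/z_q$. Under $\pi_q$, the mean of $-\ln r$ is $-\partial_q\ln z_q$. By the functional law of large numbers, with probability tending to one the glass satisfies $K\le2\bar gAL$, $\pi_q(S)\ge1/2$, and

$$\Big|\sum_{u_i\le v}\ln z_q(a_i)-\bar g\varphi_A(q)\,w(v)\Big|\le\delta L\quad\text{for all }v\le L. \tag{A3}$$

Fix such a glass, and let $Z$ be the number of states of $S$ visited by time $t$.

*First moment.* On $S$ we have $\pi/\pi_q=e^{-(1-q)Y(L)}\prod_iz_q(a_i)\ge t^{-\kappa-2\delta}$. Equation (5) gives $G_t\le1+Lt^{(1-\mu)_++\delta}$ there. By Eqs. (4) and (A2), for large $t$,

$$\langle Z\rangle\ge t^{\beta_A-4\delta}. \tag{A4}$$

*Second moment.* Let $\langle Z\rangle_x$ be the mean of $Z$ for a trajectory started at $x$. We claim that for large $t$,

$$\max_x\langle Z\rangle_x\le t^{\beta_A+3\delta}. \tag{A5}$$

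If $q=0$, this follows from $Z\le2^K=\prod_iz_0(a_i)$ and Eq. (A3).

If $q>0$, take $L^2\le s\le t+1$ and $v=\ln(s/L^2)$. Except with probability at most $Ke^{-L^2}$, every defect with $u_i\le v$ has been redrawn by time $s$. Given this event, these defects are in equilibrium. Apply Markov's inequality to $e^{(1-q)Y(v)}$, whose equilibrium mean is $\prod_{u_i\le v}z_q(a_i)$. The probability of being in $S$ at time $s$ is then at most

$$e^{-\kappa w(v)+2\delta L}+Ke^{-L^2}\le(L^2/s)^\kappa\,t^{2\delta}+Ke^{-L^2}.$$

The mean time spent in $S$ before $t+1$ is therefore at most $t^{\beta_A+2\delta+o(1)}$. Escape rates are at most $K$, so each state visited before $t$ contributes a mean time of at least $1/(K+1)$. This proves Eq. (A5).

Order the visited states by their first visit. The strong Markov property gives $\langle Z^2\rangle\le2\langle Z\rangle\max_x\langle Z\rangle_x$. The Paley–Zygmund inequality then yields

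$${\rm Prob}\left(n_{IS}\ge\tfrac12t^{\beta_A-4\delta}\right)\ge\tfrac18t^{-7\delta}. \tag{A6}$$

*Concentration.* If $n'$ is the count obtained by ignoring one defect, then $n'\le n_{IS}\le2n'$. Changing the whole trajectory of one defect thus changes $\ln n_{IS}$ by at most $\ln2$.

The $K$ trajectories are independent. By the bounded differences inequality [10], a deviation $y$ of $\ln n_{IS}$ from its thermal mean, in a given direction, has probability at most $\exp[-2y^2/(K\ln^22)]$. Comparing the upper tail with Eq. (A6) gives

$$\langle\ln n_{IS}\rangle\ge(\beta_A-c\sqrt\delta)L,$$

where $c$ depends only on $\bar g$ and $A$. The lower tail then gives $\ln n_{IS}\ge(\beta_A-2c\sqrt\delta)L$ with probability tending to one.

Let $\delta\to0$ and then $A\to\infty$. Since $\ln n_{IS}\ge0$, the negative part of $\ln n_{IS}/L-\beta$ vanishes in mean. By Eq. (A1), so does the positive part. ∎

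## Appendix B: Proof of Theorem 2

### 1. Reduction to a Lévy process

In the flat model, the pairs $(r_i,u_i)$ form a Poisson process of intensity $g\,dr\,du/(1-r)$. Hence $\xi(v)=Y(v)-v$ is a non-lattice Lévy process. For $\lambda<1$,

$$\Phi(\lambda)\equiv\ln\mathbb Ee^{\lambda\xi(1)}=g\int_0^1\frac{r^{-\lambda}-1}{1-r}\,dr-\lambda=g[\psi(1)-\psi(1-\lambda)]-\lambda .$$

The same process $Y$ appears in the critical beta-splitting tree [11].

We use the following result of Li and Xu (Theorem 2.9, parts 1–3, in the arXiv version of Ref. [12]).

> Let $\xi$ be a non-lattice Lévy process with $\Phi$ finite on an open interval containing $[0,\zeta]$, where $\zeta>0$. Let $F$ be positive, decreasing and Lipschitz away from zero, with $F(z)\le z^{-\zeta}$. As $L\to\infty$, $\mathbb EF(\int_0^Le^{-\xi(v)}dv)$ is asymptotic to a finite positive constant times
>
> - $1$, if $\Phi'(0)>0$;
> - $L^{-1/2}$, if $\Phi'(0)=0$;
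> - $L^{-3/2}e^{L\Phi(\varrho)}$, if $\Phi'(\varrho)=0$ for some $\varrho\in(0,\zeta)$.

Here $\Phi'(0)=g/g_c-1$. For $g<g_c$ we have $\varrho=1-q_*$ and $1+\Phi(\varrho)=\beta_m$, and we fix $\zeta\in(\varrho,1)$. For $g\ge g_c$ we fix $\zeta=1/2$. In all cases

$$\mathbb E(1+I)^{-1}\asymp\mathbb E(1+I)^{-\zeta}\asymp\mathbb EI^{-\zeta}\asymp\Omega(t)/t. \tag{B1}$$

We also need a converse to Eq. (5):

$$\mathbb EG_t^{-\zeta}\le e\,\mathbb EI^{-\zeta}. \tag{B2}$$

Let $\tau_i$ be the first ring of clock $i$. Then $P_s$ is the average over the $\tau_i$ of $\prod_{\tau_i\le s}r_i$. By the marking theorem [8], this product has the law of $e^{-Y(\Lambda(s))}$ as a process in $s$. Jensen's inequality gives

$$\mathbb EG_t^{-\zeta}\le\mathbb E\Big(\int_0^te^{-Y(\Lambda(s))}ds\Big)^{-\zeta}.$$

Put $v=\Lambda(s)\le1+\ln\max(1,s)$. Then $ds/dv=s/(1-e^{-s})\ge\max(1,s)\ge e^{v-1}$. Since $\Lambda(t)\ge L$, the integral is at least $I/e$, which proves Eq. (B2).

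### 2. Multiplicity of a defect

Each recorded pair consists of a defect and a *background*, meaning the state of all the other defects. By the Mecke formula [8], a mean pair count equals $g\iint m(a,u)\,da\,du$ over the relevant defects. Here $m$ is the mean number of pairs recorded for one independent test defect added to the glass.

*Upper bound.* Let $n_e$ be the number of pairs crossed at least once. The visited graph is connected, so $n_{IS}\le1+n_e$. Also $n_{TLS}\le n_{DW}\le n_e$.

The mean number of flips of the test defect in background $x$ is $2kp(1-p)\,t\pi(x)\le2e^{-a-u}t\pi(x)$. A flip there also requires a visit to $x$. By Eq. (4),

$$m\le2t\,\mathbb E\min\{G_t^{-1},e^{-a-u}\}\le2t\,e^{-(1-\zeta)(a+u)}\,\mathbb EG_t^{-\zeta}.$$

Integrating and using Eqs. (B1) and (B2) gives $\mathbb En_e=O(\Omega)$.

*Lower bound.* Write $F=1/(1+I)$. Equations (4), (5) and (B1) give $\mathbb En_{IS}\ge t\,\mathbb EF\asymp\Omega$.

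Let $R(x)=\sum_ik_i(1-r_i)$ be the escape rate from $x$. A background first reached before $t-1$ persists for a unit time with probability $e^{-R}$. Independently, the test defect flips twice in that interval with some probability $c(a,u)>0$. For pairs crossed in both directions, therefore,

$$m\ge c(a,u)(t-1)\,\mathbb E[e^{-R}F]\ge c(a,u)(t-1)\,\mathbb EF\,\exp\!\Big(-\frac{\mathbb E[RF]}{\mathbb EF}\Big).$$

The last step is Jensen's inequality for the measure weighted by $F$.

Adding a defect whose occupied well has probability $r$ multiplies $I$ by at least $r$. The new value of $F$ is thus at most $\min(1,F/r)\le(F/r)^\zeta$. The Mecke formula gives

$$\mathbb E[RF]\le g\int_0^\infty e^{-u}du\int_0^1r^{-\zeta}dr\;\mathbb EF^\zeta=\frac{g}{1-\zeta}\,\mathbb EF^\zeta .$$

By Eq. (B1), $\mathbb E[RF]/\mathbb EF$ is bounded. Integrating $m$ over $a<E/2T$ and $u_E<u<u_E+1$ shows that $\mathbb En_{TLS}$ is at least a constant times $\Omega$. This proves Eq. (11).

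### 3. All pairs

A test defect contributes only if it flips, and at most once per visited background. Hence $m^{\rm all}\le\min(1,kt)\,\mathbb En_{IS}$. Integrating over $a<E/T$ and all $u$ gives $\mathbb En_{TLS}^{\rm all}=O(L\Omega)$.

For the converse, cut $[0,t]$ into $J$ equal intervals. Let $n_3$ be the number of backgrounds seen in at least three of them. By stationarity,

$$J\,\mathbb En_{IS}(t/J)\le2\,\mathbb En_{IS}(t)+J\,\mathbb En_3 .$$

Each of these backgrounds is occupied at two times at least $t/J$ apart. If the test defect is in different wells at those times, both members of the pair are visited. Therefore

$$m^{\rm all}\ge2p(1-p)\,(1-e^{-kt/J})\left[\mathbb En_{IS}(t/J)-\frac2J\,\mathbb En_{IS}(t)\right].$$

For $g<g_c$ we have $\Omega(t/J)/\Omega(t)\to J^{-\beta_m}$ with $\beta_m<1$. For a large fixed $J$, the bracket is thus at least a constant times $\Omega(t)$. Integrating over $a<E/2T$ and $u_E<u<L$ gives the matching lower bound. ∎
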